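\documentclass[reqno,11pt]{amsproc}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[left=2.8cm,right=2.8cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\newterm}[1]{\textbf{#1}}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\chr}{\mathsf{ch}}
\DeclareMathOperator{\WP}{\mathsf{WP}}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ind}{Ind}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{topsep=6pt,itemsep=6pt}
\setlist[itemize]{topsep=6pt,itemsep=6pt}

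\begin{document}

\title[A Gaussian catalyst for representations of $\SU(n)$]{A Gaussian catalyst for containment\\ of representations of $\SU(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fritz has shown that strict inequalities between the characters and the weight polytopes of two representations of $\SU(n)$ force one to be contained in the other after tensoring with a suitable catalyst, and generically also after passing to large tensor powers. His proof rests on a Vergleichsstellensatz for preordered semirings.

We give a short direct proof by writing down a catalyst: its multiplicities are the integer parts of a Gaussian centred deep inside the dominant chamber. The argument needs only elementary estimates and textbook representation theory, and it extends to all compact Lie groups.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

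This note gives an elementary proof of the following theorem of Fritz.

\begin{thm}[{\cite[Theorem~1.1]{Fritz}}]
\label{main}
Let $n \ge 2$, and let $\rho$ and $\sigma$ be representations of $\SU(n)$ such that:
\begin{enumerate}[label=(\roman*)]
\item\label{real} $\chr_\rho(x) < \chr_\sigma(x)$ at every $x \in \R_{>0}^n$ with $x_1 \cdots x_n = 1$.
\item\label{trop} $\WP(\rho) \subseteq \interior(\WP(\sigma))$.
\end{enumerate}
Then $\rho$ is contained in $\sigma$ in two senses:
\begin{enumerate}[label=(\alph*)]
\item\label{cat} \newterm{Catalytic}: some nonzero representation $\eta$ satisfies $\rho \otimes \eta \hookrightarrow \sigma \otimes \eta$.
\item\label{asymp} \newterm{Asymptotic}: provided that $\sigma$ is generic, $\rho^{\otimes k} \hookrightarrow \sigma^{\otimes k}$ for all sufficiently large $k$.
\end{enumerate}
In the other direction, suppose only that $\rho \otimes \eta \hookrightarrow \sigma \otimes \eta$ for some $\eta \neq 0$, or that $\rho^{\otimes k} \hookrightarrow \sigma^{\otimes k}$ for some $k \ge 1$. Then $\chr_\rho(x) \le \chr_\sigma(x)$ for all $x$ as in~\ref{real}, and $\WP(\rho) \subseteq \WP(\sigma)$.
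\end{thm}

Representations are continuous, complex and finite-dimensional. Those of $\SU(n)$ extend to $\SL(n,\C)$, and $\chr_\tau(x)$ is the trace of $\tau$ at the diagonal matrix with entries $x_1,\ldots,x_n$. The \newterm{weight polytope} $\WP(\tau)$ is the convex hull of the weights of $\tau$. We call $\sigma$ \newterm{generic} when $1 \oplus \C^n \hookrightarrow \sigma$, where $1$ is the trivial and $\C^n$ the standard representation.

The catalyst that we use for~\ref{cat} is
\begin{equation}
\label{catalyst}
\eta \,=\, \bigoplus_{\gamma} \big\lfloor M e^{-\eps |\gamma|^2} \big\rfloor \, \pi_{N\omega + \gamma}.
\end{equation}
Here $\gamma$ runs over the weight lattice, $\pi_\lambda$ is the irreducible representation of highest weight $\lambda$, and $\omega$ is half the sum of the positive roots. One first takes $\eps$ small, then $M$ large, and then $N$ large. Far from the walls of the dominant chamber, tensoring with $\tau$ acts on multiplicities as convolution with the weight multiplicities of $\tau$. Convolving these with a wide Gaussian, in turn, essentially evaluates $\chr_\tau$ at a positive point, and this is how condition~\ref{real} enters. Condition~\ref{trop} pays for the rounding.

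We recall two standard facts on tensor products in Section~\ref{sec_back} and carry out the Gaussian estimate in Section~\ref{sec_gauss}. Theorem~\ref{main} is then proved in Section~\ref{sec_proof}. In Section~\ref{sec_compact}, we observe that the same proof gives a version for all compact Lie groups, as asked for in~\cite[Problem~1.3]{Fritz}.

The only earlier proof known to us is the one in~\cite{Fritz}. It applies the Vergleichsstellensatz of~\cite{VSS} to the representation semiring. This requires classifying the monotone homomorphisms to the nonnegative reals, by a theorem on totally positive sequences~\cite{ASW}, and those to the tropical reals, by Littlewood--Richardson combinatorics. None of these ingredients is needed here.

The idea of a truncated Gaussian as a catalyst is due to Mu, Pomatto, Strack and Tamuz~\cite[Theorem~6]{MPST}, who used it for stochastic dominance between bounded real random variables. Our Proposition~\ref{gauss} adapts it to integer-valued functions on a lattice. The bare existence statement in that proposition says that a certain Laurent polynomial has a multiple with nonnegative coefficients, and as such it belongs to the theory developed by P\'olya~\cite{Polya} and Handelman~\cite{Handelman}. Reusing one catalyst many times to obtain an asymptotic statement is a standard device in the study of preordered semirings~\cite{Strassen,VSS}. Our contribution is to combine these ideas with Brauer's tensor product rule~\cite{Brauer} into a direct proof.

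\section{Background: Weights and tensor products}
\label{sec_back}

Let $E \coloneqq \{ y \in \R^n \mid y_1 + \cdots + y_n = 0 \}$ with the standard inner product, and let $P \subseteq E$ be the weight lattice, which is the orthogonal projection of $\Z^n$. Interiors of weight polytopes are taken in $E$. A representation $\tau$ has weight multiplicities $m_\tau : P \to \N$, and for $y \in E$ we put
\begin{equation}
\label{chi}
\chi_\tau(y) \,\coloneqq\, \sum_{\mu \in P} m_\tau(\mu) \, e^{\ip{\mu}{y}}.
\end{equation}
This equals $\chr_\tau(e^{y_1},\ldots,e^{y_n})$, so condition~\ref{real} says that $\chi_\rho < \chi_\sigma$ on $E$. The function $\chi_\tau$ determines $\tau$ up to isomorphism, is invariant under the Weyl group $W = S_n$, and is strictly positive if $\tau \neq 0$. It is additive under direct sums and multiplicative under tensor products.

A weight $\lambda \in P$ is \newterm{dominant} if $\lambda_1 \ge \cdots \ge \lambda_n$, and we have $\omega = (\frac{n-1}{2}, \frac{n-3}{2}, \ldots, \frac{1-n}{2}) \in P$. For dominant $\lambda$, the Weyl character formula~\cite[\S 24.1]{FH} states that
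\[
\chi_{\pi_\lambda} A_\omega \,=\, A_{\lambda + \omega}, \qquad \text{where} \quad A_\beta(y) \coloneqq \sum_{w \in W} \sgn(w) \, e^{\ip{\beta}{wy}}.
\]
Our first lemma is the simplest case of Brauer's rule~\cite{Brauer}.

\begin{lem}
\label{brauer}
If $\lambda$ is dominant and so is $\lambda + \mu$ for every weight $\mu$ of $\tau$, then
\[
\tau \otimes \pi_\lambda \,\cong\, \bigoplus_{\mu} m_\tau(\mu) \, \pi_{\lambda + \mu}.
\]
\end{lem}

\begin{proof}
Since $\chi_\tau$ is $W$-invariant,
\[
\chi_\tau(y) \, A_{\lambda+\omega}(y) \,=\, \sum_{w \in W} \sgn(w) \, \chi_\tau(wy) \, e^{\ip{\lambda+\omega}{wy}} \,=\, \sum_\mu m_\tau(\mu) \, A_{\lambda+\mu+\omega}(y).
\]
Dividing by $A_\omega(y)$, which is nonzero on a dense set, gives equality of the characters.
\end{proof}

Let us call $\sigma$ \newterm{absorbing} if every representation embeds in $\sigma^{\otimes r}$ for all sufficiently large $r$. This is the only consequence of genericity that we will use.

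\begin{lem}
\label{absorb}
Generic representations are absorbing.
\end{lem}

\begin{proof}
By Weyl's construction~\cite[\S 15.3]{FH}, each irreducible representation occurs in $(\C^n)^{\otimes d}$ for some $d \ge 1$; for the trivial one, take $d = n$. Its multiplicity in $(1 \oplus \C^n)^{\otimes r}$ is therefore at least $\binom{r}{d}$, which tends to infinity with $r$.
\end{proof}

\section{Convolution with a Gaussian}
\label{sec_gauss}

Throughout this section, $\rho$ and $\sigma$ are nonzero. We begin by merging the two hypotheses of Theorem~\ref{main} into one inequality.

\begin{lem}
\label{gap_lem}
If~\ref{real} and~\ref{trop} hold, then there is $\delta > 0$ such that
\begin{equation}
\label{gap}
\chi_\sigma(y) \,\ge\, e^{\delta(1 + |y|)} \, \chi_\rho(y) \qquad \forall y \in E.
\end{equation}
\end{lem}

\begin{proof}
By~\ref{trop}, there is $c > 0$ such that $\WP(\sigma)$ contains the closed ball of radius $c$ around every weight $\mu$ of $\rho$. A linear functional attains its maximum over $\WP(\sigma)$ at a weight of $\sigma$, and hence $\chi_\sigma(y) \ge e^{\ip{\mu}{y} + c|y|}$. Summing over $\mu$ with multiplicity gives $\dim(\rho) \, \chi_\sigma(y) \ge e^{c|y|} \chi_\rho(y)$. The continuous function
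\[
y \,\longmapsto\, \frac{\log \chi_\sigma(y) - \log \chi_\rho(y)}{1 + |y|}
\]
is therefore at least $c/2$ outside a compact set. It is positive everywhere by~\ref{real}, so it has a positive infimum $\delta$.
\end{proof}

For $f : P \to \R$, we write $(m_\tau * f)(\gamma) \coloneqq \sum_\mu m_\tau(\mu) f(\gamma - \mu)$, which is a finite sum.

\begin{prop}
\label{gauss}
If~\eqref{gap} holds for some $\delta > 0$, then there is a nonzero finitely supported $h : P \to \N$ with
\[
(m_\rho * h)(\gamma) \,\le\, (m_\sigma * h)(\gamma) \qquad \forall \gamma \in P.
\]
\end{prop}

\begin{proof}
Put $g(\gamma) \coloneqq e^{-\eps|\gamma|^2}$, with $\eps > 0$ so small that $g(\nu) > e^{-\delta}$ for all weights $\nu$ of $\sigma$. Expanding the square gives
\[
g(\gamma - \mu) \,=\, g(\gamma) \, g(\mu) \, e^{\ip{\mu}{2\eps\gamma}}.
\]
Using the choice of $\eps$, then~\eqref{gap}, and then $g \le 1$, we obtain for all $\gamma \in P$
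\begin{equation}
\label{key}
\begin{aligned}
(m_\sigma * g)(\gamma) \,&>\, e^{-\delta} \, g(\gamma) \, \chi_\sigma(2\eps\gamma) \\
&\ge\, e^{2\eps\delta|\gamma|} \, g(\gamma) \, \chi_\rho(2\eps\gamma) \,\ge\, e^{2\eps\delta|\gamma|} \, (m_\rho * g)(\gamma).
\end{aligned}
\end{equation}
For an integer $M \ge 1$, the function $h \coloneqq \lfloor M g \rfloor$ is nonzero and finitely supported. We show that it works once $M$ is large.
\begin{itemize}
\item Suppose that $e^{2\eps\delta|\gamma|} \ge \dim(\sigma)$. Let $\nu$ be a weight of $\sigma$ that maximizes $g(\gamma - \nu)$. Then $(m_\sigma * g)(\gamma) \le \dim(\sigma) \, g(\gamma - \nu)$, so~\eqref{key} gives $(m_\rho * g)(\gamma) \le g(\gamma - \nu)$. Thus $(m_\rho * h)(\gamma)$ is an integer not exceeding $M g(\gamma - \nu)$, and for every $M$ we get
\[
(m_\rho * h)(\gamma) \,\le\, h(\gamma - \nu) \,\le\, (m_\sigma * h)(\gamma).
\]
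\item Only finitely many $\gamma \in P$ remain. At each of them, $(m_\rho * g)(\gamma) < (m_\sigma * g)(\gamma)$ by~\eqref{key}. Since $h/M \to g$ as $M \to \infty$, the same inequalities hold with $h$ in place of $g$ for all large $M$. \qedhere
\end{itemize}
\end{proof}

Moving $h$ into the dominant chamber turns it into a catalyst.

\begin{prop}
\label{cat_prop}
If~\eqref{gap} holds for some $\delta > 0$, then $\rho \otimes \eta \hookrightarrow \sigma \otimes \eta$ for some $\eta \neq 0$.
\end{prop}

\begin{proof}
Take $h$ from Proposition~\ref{gauss}. Since $\omega$ lies in the interior of the dominant chamber, we can choose $N \in \N$ so large that $N\omega + \gamma$ and $N\omega + \gamma + \mu$ are dominant whenever $h(\gamma) \neq 0$ and $\mu$ is a weight of $\rho$ or $\sigma$. Let $\eta \coloneqq \bigoplus_\gamma h(\gamma) \, \pi_{N\omega + \gamma}$, as in~\eqref{catalyst}, where terms with coefficient zero are omitted. By Lemma~\ref{brauer},
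\[
\rho \otimes \eta \,\cong\, \bigoplus_\gamma (m_\rho * h)(\gamma) \, \pi_{N\omega + \gamma}, \qquad
\sigma \otimes \eta \,\cong\, \bigoplus_\gamma (m_\sigma * h)(\gamma) \, \pi_{N\omega + \gamma}.
\]
The claim follows by comparing multiplicities.
\end{proof}

\section{Proof of \texorpdfstring{Theorem~\ref{main}}{Theorem 1.1}}
\label{sec_proof}

\begin{proof}[Proof of Theorem~\ref{main}]
All assertions are trivial for $\rho = 0$, so let $\rho \neq 0$. Assume~\ref{real} and~\ref{trop}. Then $\sigma \neq 0$, Lemma~\ref{gap_lem} provides~\eqref{gap}, and Proposition~\ref{cat_prop} proves~\ref{cat}.

For~\ref{asymp}, we first note that~\eqref{gap} leaves room for an extra factor of $\rho$. By~\eqref{chi}, there is $C > 0$ with $\chi_\rho(y) \le e^{C(1+|y|)}$ for all $y$. Choosing $\ell \in \N$ with $\ell\delta \ge C + 1$, we have
\[
\chi_\sigma(y)^\ell \,\ge\, e^{\ell\delta(1+|y|)} \, \chi_\rho(y)^\ell \,\ge\, e^{1+|y|} \, \chi_\rho(y)^{\ell+1}.
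\]
So Proposition~\ref{cat_prop} applies to the pair $\rho^{\otimes(\ell+1)}$, $\sigma^{\otimes\ell}$ and gives a catalyst $\theta \neq 0$ for it. Using this catalyst $j$ times in succession yields
\begin{equation}
\label{iterate}
\rho^{\otimes(\ell+1)j} \otimes \theta \,\hookrightarrow\, \sigma^{\otimes \ell j} \otimes \theta \qquad \forall j \in \N.
\end{equation}
Now write $k = (\ell+1)j + i$ with $0 \le i \le \ell$. By Lemma~\ref{absorb}, once $k$ and hence $j$ is large enough, each of the finitely many representations $\theta \otimes \theta^* \otimes \rho^{\otimes i}$ embeds in $\sigma^{\otimes(j+i)}$. Together with $1 \hookrightarrow \theta \otimes \theta^*$ and~\eqref{iterate}, this gives
\begin{align*}
\rho^{\otimes k} \,&\hookrightarrow\, \rho^{\otimes(\ell+1)j} \otimes \theta \otimes \theta^* \otimes \rho^{\otimes i} \\
&\hookrightarrow\, \sigma^{\otimes \ell j} \otimes \theta \otimes \theta^* \otimes \rho^{\otimes i}
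\,\hookrightarrow\, \sigma^{\otimes \ell j} \otimes \sigma^{\otimes(j+i)} \,=\, \sigma^{\otimes k}.
\end{align*}

For the converse, the assumed embedding gives $\chi_\rho \chi_\eta \le \chi_\sigma \chi_\eta$ or $\chi_\rho^k \le \chi_\sigma^k$ on $E$, and in either case $\chi_\rho \le \chi_\sigma$. If a weight $\mu$ of $\rho$ lay outside $\WP(\sigma)$, then some $y \in E$ would satisfy $\ip{\mu}{y} > \ip{\nu}{y}$ for all weights $\nu$ of $\sigma$. But then $\chi_\rho(ty) \ge e^{t\ip{\mu}{y}} > \chi_\sigma(ty)$ for large $t$, a contradiction. Hence $\WP(\rho) \subseteq \WP(\sigma)$.
\end{proof}

\section{The case of a general compact Lie group}
\label{sec_compact}

Let $G$ be a compact Lie group with identity component $G^0$, and let $T \subseteq G^0$ be a maximal torus with Weyl group $W$ in $G^0$. We now take $P$ to be the character lattice of $T$ and $E \coloneqq P \otimes \R$, equipped with a $W$-invariant inner product. For a representation $\tau$ of $G$, we define $m_\tau$ and $\WP(\tau)$ by restriction to $T$, and $\chi_\tau$ by~\eqref{chi}. The values of $\chi_\tau$ are the character values on the subset $\exp(i \operatorname{Lie}(T))$ of the complexified torus, so this subset replaces the positive diagonal matrices.

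\begin{thm}
\label{main_compact}
Let $\rho$ and $\sigma$ be representations of $G$ with $\chi_\rho < \chi_\sigma$ on $E$ and $\WP(\rho) \subseteq \interior(\WP(\sigma))$. Then:
\begin{enumerate}[label=(\alph*)]
\item Some nonzero representation $\eta$ of $G$ satisfies $\rho \otimes \eta \hookrightarrow \sigma \otimes \eta$.
\item If $\sigma$ is absorbing, then $\rho^{\otimes k} \hookrightarrow \sigma^{\otimes k}$ for all sufficiently large $k$.
\end{enumerate}
In the other direction, an embedding as in \textup{(a)}, or as in \textup{(b)} for a single $k \ge 1$, implies $\chi_\rho \le \chi_\sigma$ and $\WP(\rho) \subseteq \WP(\sigma)$.
\end{thm}

\begin{proof}
Lemma~\ref{gap_lem} and Proposition~\ref{gauss} hold for any lattice in a Euclidean space, and Section~\ref{sec_proof} applies unchanged with the absorbing hypothesis in place of Lemma~\ref{absorb}. So only Proposition~\ref{cat_prop} needs to be checked.

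For connected $G$, fix a system of positive roots with half sum $\omega$. The Weyl character formula holds in the form stated above~\cite[Chapter~VI, \S 1]{BtD}, and with it Lemma~\ref{brauer}. The proof of Proposition~\ref{cat_prop} then goes through if we take $N$ even, which ensures $N\omega \in P$.

For general $G$, the connected case gives a nonzero representation $\eta_0$ of $G^0$ with $\rho|_{G^0} \otimes \eta_0 \hookrightarrow \sigma|_{G^0} \otimes \eta_0$. As $G^0$ has finite index, $\eta \coloneqq \Ind_{G^0}^G \eta_0$ is nonzero and finite-dimensional, and
\[
\rho \otimes \eta \,\cong\, \Ind_{G^0}^G(\rho|_{G^0} \otimes \eta_0) \,\hookrightarrow\, \Ind_{G^0}^G(\sigma|_{G^0} \otimes \eta_0) \,\cong\, \sigma \otimes \eta. \qedhere
\]
\end{proof}

\begin{rem}
If $\phi \neq 0$ is a faithful representation of $G$, then every irreducible representation occurs in $(\phi \oplus \phi^*)^{\otimes d}$ for some $d \ge 1$~\cite[Chapter~III, \S 4]{BtD}. As in Lemma~\ref{absorb}, it follows that any $\sigma$ containing $1 \oplus \phi \oplus \phi^*$ is absorbing.
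\end{rem}

\end{document}
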